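\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\GL}{GL^+(2,\mathbb{R})}
\newcommand{\hX}{\hat{X}}
\newcommand{\ho}{\hat{\omega}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}

\title[Counting geodesics via products of one-forms]{Counting geodesics on prime-order $k$-differentials via products of one-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Aygun's theorem on the weak asymptotics of cylinders and saddle connections on generic $k$-differentials, for $k$ an odd prime and genus at least three. The task is to find the $\GL$-orbit closure of a generic holonomy cover. We compute its tangent space on a single surface, using a variational formula, the Riemann-Roch theorem, and linear algebra. The proof needs no degenerations, no cylinder deformations, and no classification of orbit closures of large rank.
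\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a closed Riemann surface of genus $g$. A \emph{$k$-differential} $\xi$ on $X$ is a nonzero meromorphic tensor of the local form $f(z)(dz)^k$. We write $\Sigma(\xi)$ for its set of zeros and poles. Fix nonzero integers $\mu=(m_1,\dots,m_n)$, each greater than $-k$, with sum $k(2g-2)$. The pairs $M=(X,\xi)$ whose singularities have these orders form the stratum $\Omega^k\M_g(\mu)$. Those for which $\xi$ is not a power of a differential of lower order form the \emph{primitive} locus $\Omega^k\M_g(\mu)^{\mathrm{prim}}$. We call $M$ \emph{hyperelliptic} if $X$ has a hyperelliptic involution $\iota$ and $\iota^*\xi=(-1)^k\xi$. A component of a stratum is hyperelliptic if all of its members are.

The metric $|\xi|^{2/k}$ is flat, has finite area, and has cone points at $\Sigma(\xi)$. A \emph{saddle connection} is a geodesic segment that meets $\Sigma(\xi)$ exactly at its endpoints. A \emph{cylinder} is a maximal family of parallel closed geodesics avoiding $\Sigma(\xi)$, and its length is the length of one of them. Both may cross themselves. Let $N_{sc}(M,L)$ and $N_{cyl}(M,L)$ count those of length less than $L$. We say that $N(L)$ has \emph{weak asymptotics} $cL^2$, and write $N(L)\sim_w cL^2$, if
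\[
\lim_{R\to\infty}\frac1R\int_0^R N(e^t)e^{-2t}\,dt=c.
\]

For translation surfaces, which are the case $k=1$, Eskin-Masur \cite{EM01} showed that the generic growth rates are given by Siegel-Veech constants. These were computed for strata in \cite{EMZ03} and for genus zero quadratic differentials in \cite{AEZ16}. Eskin-Mirzakhani-Mohammadi \cite{EMM15} showed that every translation surface has weak asymptotics, determined by its $\GL$-orbit closure. A $k$-differential $M$ is covered by a canonical translation surface $\hat M$, its \emph{holonomy cover}, and Aygun \cite{Ayg25} used this cover to prove the following.

\begin{theorem}[Aygun]\label{thm:count}
Let $k$ be an odd prime, let $g\geq 3$, and let $K$ be a component of $\Omega^k\M_g(\mu)^{\mathrm{prim}}$. Let $\hat K$ be the component of a stratum of translation surfaces in which the holonomy covers of $K$ lie. Then almost every $M\in K$ satisfies
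\[
N_{cyl}(M,L)\sim_w\frac{\hat c_{cyl}\,\pi L^2}{k^2\Area(M)},\qquad
N_{sc}(M,L)\sim_w\frac{\hat c_{sc}\,\pi L^2}{k^2\Area(M)}.
\]
Here $\hat c_{cyl}$ and $\hat c_{sc}$ are the Siegel-Veech constants of
\begin{enumerate}
\item $\hat K$, if $K$ is not hyperelliptic;
\item the hyperelliptic locus of $\hat K$ that contains the covers, if $K$ is hyperelliptic.
\end{enumerate}
\end{theorem}

This is a consequence of a description of orbit closures, also from \cite{Ayg25}.

\begin{theorem}[Aygun]\label{thm:orbit}
Under the same hypotheses, for almost every $M\in K$ the $\GL$-orbit closure of $\hat M$ is
\begin{enumerate}
\item $\hat K$, if $K$ is not hyperelliptic;
\item the locus of holonomy double covers of all surfaces in a genus zero stratum $\mathcal Q$, if $K$ is hyperelliptic. In this case one of the following holds:
\begin{enumerate}
\item $\mu=(2m_1,2m_2)$ and $\mathcal Q=\Omega^2\M_0(2m_1+k-2,\,2m_2+k-2,\,-1^{2gk})$;
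\item $\mu=(2m,\ell,\ell)$ and $\mathcal Q=\Omega^2\M_0(2m+k-2,\,2\ell+2k-2,\,-1^{2gk+k})$;
\item $\mu=(\ell_1,\ell_1,\ell_2,\ell_2)$ and $\mathcal Q=\Omega^2\M_0(2\ell_1+2k-2,\,2\ell_2+2k-2,\,-1^{2gk+2k})$.
\end{enumerate}
\end{enumerate}
\end{theorem}

In (2), the first two entries in the signature of $\mathcal Q$ belong to two distinguished points. Their preimages are marked on the double cover, even if the entry is $0$ or $-1$. The preimages of the other poles are not marked.

The proof in \cite{Ayg25} first finds an embedded Euclidean cylinder, by induction on genus in the multi-scale compactification. It then deforms cylinders to show that the orbit closure is arithmetic. It finishes with the high rank theorem of Apisa-Wright \cite{AW23}, the theorems on marked points in \cite{Api20,AW21}, and the list of hyperelliptic components in \cite{CG22}. Apisa-Aygun \cite[Theorem 1.2]{AA26} have since determined the orbit closure for all $k$ and all $g\geq1$, as well as for genus zero strata that contain a surface with a Euclidean cylinder. Their paper also constructs a simple Euclidean cylinder in every positive genus component. We do not reach that generality. Our contribution is a simpler proof of Theorems \ref{thm:count} and \ref{thm:orbit}.

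We use none of the tools just listed, nor the full rank theorem of Mirzakhani-Wright \cite{MW18}. The only facts about orbit closures that we need are general theorems of Eskin-Mirzakhani-Mohammadi, Wright, and Filip, on which \cite{Ayg25} also depends. The argument rests on one observation. If a holomorphic one-form $\alpha$ is tangent to an orbit closure at $(S,\omega)$ and a one-form $\beta$ is conormal to it, then $\alpha\beta/\omega$ is again conormal. On a holonomy cover, this forces many such products to be exact. For the nontrivial characters of the deck group, there are too few exact forms to accommodate them. For the trivial character, exactness produces an operator whose eigenvectors show that $X$ is hyperelliptic.

The observation is a version of the Ahlfors-Rauch variational formula, which Forni \cite{For02} brought into Teichm\"uller dynamics. The study of orbit closures through Hodge theory goes back to M\"oller \cite{Mol08} and Filip \cite{Fil16a,Fil16b}. Starting from two conjugate eigenspaces and applying Galois conjugation is the strategy of \cite{MW18,Ayg25}. The routine reductions in Lemma \ref{lem:generic} and Section \ref{sec:count} follow \cite{Ayg25}.

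\subsection{Outline}
Section \ref{sec:prelim} fixes notation and states the results we quote. Theorem \ref{thm:orbit} is proved in Section \ref{sec:proof}, and Theorem \ref{thm:count} is deduced from it in Section \ref{sec:count}.

\section{Preliminaries}\label{sec:prelim}

All cohomology has complex coefficients. A translation surface $(S,\omega)$ comes with a finite nonempty set $\Sigma$, consisting of the zeros of $\omega$ and possibly some marked points. The class of $\omega$ in $H^1(S,\Sigma)$ gives local \emph{period coordinates} on its stratum. We write $p:H^1(S,\Sigma)\to H^1(S)$ for the natural map.

\subsection{Affine invariant subvarieties and counting functions}
An \emph{affine invariant subvariety} is a closed subset of a stratum that is the image of a connected immersed manifold, and that near each point is a finite union of \emph{sheets}, each cut out by real homogeneous linear equations in period coordinates. The tangent space to a sheet is a subspace $T\subset H^1(S,\Sigma)$ with $\overline T=T$, and it is constant along the sheet.

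\begin{theorem}[Eskin-Mirzakhani-Mohammadi]\label{thm:EMM}
Every $\GL$-orbit closure is an affine invariant subvariety, and there are countably many of these. If $Y$ is a translation surface with orbit closure $\M$, then
\[
N_*(Y,L)\sim_w \frac{c_*(\M)\,\pi L^2}{\Area(Y)}\qquad (*=cyl,\ sc),
\]
where $c_*(\M)$ is the corresponding Siegel-Veech constant of $\M$.
\end{theorem}

See \cite[Theorem 2.1, Proposition 2.16, Theorem 2.12]{EMM15}. The counting statement is phrased there for billiards. Its proof combines equidistribution with \cite{EM01} and gives the form above, which is the one used in \cite{Ayg25}.

Next, let $T$ be the tangent space to a sheet of an affine invariant subvariety $\M$. Field automorphisms of $\C$ act on cohomology through the coefficients.

\begin{theorem}[Wright]\label{thm:Wright}
For every automorphism $\sigma$ of $\C$, either $\sigma T=T$, or $p(\sigma T)$ and $p(T)$ are orthogonal under the cup product.
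\end{theorem}

This is a restatement of part of \cite[Theorem 1.5]{Wri14}, which says that the flat bundle $p(T)$ over $\M$ is simple and that its trace field is the field of definition of $T$. Indeed, the cup product is nonzero on $p(T)$, which contains $\omega$ and $\bar\omega$, so $p(T)$ is self-dual by Schur's lemma. If $p(\sigma T)$ pairs nontrivially with $p(T)$, the two bundles are therefore isomorphic. Then $\sigma$ fixes the trace field pointwise, and so $\sigma T=T$.

\begin{theorem}[Filip]\label{thm:Filip}
Let $T^{1,0}$ be the space of holomorphic one-forms on $S$ whose classes in $H^1(S,\Sigma)$ lie in $T$. Then
\[
p(T)=p(T^{1,0})\oplus\overline{p(T^{1,0})}.
\]
In particular, $\dim T^{1,0}$ is constant along the sheet.
\end{theorem}

This combines two results. By \cite{Fil16a}, $p(T)$ is a Hodge substructure of $H^1(S)$. By the splitting theorem of \cite[Section 4]{Fil16b}, from which Filip deduces that $\M$ is algebraic, a holomorphic form with absolute class in $p(T)$ has relative class in $T$.

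\begin{remark}
As usual, we apply these theorems in strata with marked points. For the statements about orbit closures, this case reduces to the unmarked one. When $|\Sigma|\geq2$, the cover of $S$ defined by $H_1(S\setminus\Sigma;\Z/2)$ is branched over all of $\Sigma$, so it needs no marked points. Pullback to this cover is injective and rational on cohomology, scales the cup product, and respects holomorphic forms.
\end{remark}

\subsection{Duality}
Every class in $H^1(S,\Sigma)$ is represented by a smooth closed form $v$ with compact support in $S\setminus\Sigma$. Poincar\'e duality says that $\langle v,\eta\rangle=\int v\wedge\eta$ is a perfect pairing between $H^1(S,\Sigma)$ and $H^1(S\setminus\Sigma)$.

A \emph{logarithmic form} is a meromorphic one-form whose poles are simple and lie in $\Sigma$; holomorphic forms are included. A nonzero logarithmic form is never exact, so we identify it with its class in $H^1(S\setminus\Sigma)$. If $\alpha$ is any smooth closed form on $S$ and $\beta$ is logarithmic, then
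\begin{equation}\label{eq:pair}
\langle\alpha,\beta\rangle=\int_S\alpha\wedge\beta.
\end{equation}
To see this, write $\alpha=v+df$, with $v$ as above and $f$ vanishing on $\Sigma$. Since $f\beta$ is bounded, Stokes' theorem gives $\int df\wedge\beta=0$.

By \eqref{eq:pair}, logarithmic forms annihilate holomorphic forms. If $S$ has genus $h$, these two spaces have dimensions $h+|\Sigma|-1$ and $h$, which add up to $\dim H^1(S,\Sigma)$. Hence \emph{the annihilator of the holomorphic forms is exactly the space of logarithmic forms}.

\subsection{Holonomy covers}
Let $M=(X,\xi)$ be primitive and let $\zeta=e^{2\pi i/k}$. The holonomy cover $\hat M=(\hX,\ho)$ is the connected cyclic cover $\pi:\hX\to X$ of degree $k$ that carries a holomorphic one-form $\ho$ with $\ho^k=\pi^*\xi$. We take $\Sigma=\pi^{-1}(\Sigma(\xi))$, and we let $\tau$ be the deck transformation with $\tau^*\ho=\zeta\ho$.

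A function, form, or cohomology class has \emph{character} $j\in\Z/k$ if $\tau^*$ multiplies it by $\zeta^j$. Let $E_j\subset H^1(\hX,\Sigma)$ be the space of classes of character $j$. Let $\Omega_j\subset E_j$ be the space of holomorphic one-forms of character $j$, and put $h_j=\dim\Omega_j$. The forms in $\Omega_0$ are pulled back from $X$, so $h_0=g$.

\begin{theorem}[{\cite[Theorem 1.1, Corollary 2.3]{BCGGM19}}]\label{thm:coord}
The locus $\Omega^k\M_g(\mu)^{\mathrm{prim}}$ is a smooth orbifold of dimension $2g+n-2$. The periods of the holonomy cover identify it locally with an open subset of $E_1$.
\end{theorem}

``Almost every'' refers to Lebesgue measure in these coordinates. We also need two inequalities that follow from the classical Chevalley-Weil formula, and we include the short proof.

\begin{lemma}\label{lem:CW}
If $j\not\equiv0 \pmod k$, then $h_j\geq g-1$. If none of $a$, $b$, $a+b$ is divisible by $k$, then $h_a+h_b\geq h_{a+b}+g-1$.
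\end{lemma}

\begin{proof}
Choose a nonzero meromorphic function $u$ on $\hX$ of character $1$, and write $u^k=\pi^*F$. For $j\in\Z$, let $D_j$ be the divisor on $X$ obtained by rounding up the coefficients of $\frac jk\dv F$.

The meromorphic one-forms of character $j$ are the forms $u^j\pi^*\theta$, with $\theta$ a meromorphic one-form on $X$. Such a form is holomorphic if and only if it is locally square integrable. This means that $\ord\theta+\frac jk\ord F>-1$ at every point, or equivalently that $\dv\theta\geq-D_j$.

Let $j\not\equiv0$. If a function $f$ on $X$ has $\dv f\geq D_j$, then $u^{-j}\pi^*f$ is holomorphic and has nontrivial character, so it is zero. Riemann-Roch therefore gives $h_j=g-1+\deg D_j$. The lemma follows because $\deg D_j\geq0$ and $D_a+D_b\geq D_{a+b}$.
\end{proof}

\section{Proof of Theorem \ref{thm:orbit}}\label{sec:proof}

From now on $k$ is an odd prime, $g\geq3$, and $\N$ is the set of holonomy covers of surfaces in $K$.

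\begin{lemma}\label{lem:generic}
There is an affine invariant subvariety $\M\supset\N$ that is the orbit closure of $\hat M$ for almost every $M\in K$. At every point of $\N$, some sheet of $\M$ has tangent space $T\supset E_1$.
\end{lemma}

\begin{proof}
The surfaces in $K$ whose covers lie in a given affine invariant subvariety form a closed analytic subset. Since $K$ is smooth and connected, this subset is either null or all of $K$. Discard the countably many null sets that arise in this way. For each remaining $M$, the orbit closure of $\hat M$ contains $\N$. Any two of these orbit closures then contain each other, so they are all equal.

By Theorem \ref{thm:coord}, the finitely many sheets through a point of $\N$ cover an open subset of $E_1$. One of their tangent spaces must therefore contain $E_1$.
\end{proof}

The next lemma is the observation from the introduction. It holds for any affine invariant subvariety.

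\begin{lemma}\label{lem:product}
Let $T$ be the tangent space to a sheet of $\M$ at $(S,\omega)$, and let $A\subset H^1(S\setminus\Sigma)$ be its annihilator. If $\alpha\in T$ is a holomorphic form and $\beta\in A$ is a logarithmic form, then the class of the one-form $\alpha\beta/\omega$ lies in $A$.
\end{lemma}

\begin{proof}
Represent an element of $T$ by a closed form $v$ with compact support in $S\setminus\Sigma$. For small real $t$, the closed form $\omega_t=\omega+tv$ defines a translation surface. Its period coordinates are $[\omega]+t[v]$, so it lies on the same sheet.

The holomorphic one-forms of these surfaces make up a vector bundle over the interval of values of $t$. By Theorem \ref{thm:Filip}, those with class in $T$ make up a subbundle. We can therefore extend $\alpha=\alpha_0$ to a continuous family of forms $\alpha_t\in T$, with $\alpha_t$ holomorphic on $(S,\omega_t)$. Write $\alpha_t=f_t\,\omega_t$ on $S\setminus\Sigma$. Since $\beta\in A$ and $\omega\wedge\beta=0$, equation \eqref{eq:pair} gives
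\[
0=\int_S\alpha_t\wedge\beta=\int_S f_t\,(\omega+tv)\wedge\beta=t\int_S v\wedge f_t\,\beta .
\]
Divide by $t$ and let $t\to0$. On the support of $v$, the functions $f_t$ converge uniformly to $\alpha/\omega$. Hence $\langle v,\alpha\beta/\omega\rangle=0$.
\end{proof}

Now fix an arbitrary $(X,\xi)\in K$ and a tangent space $T\supset E_1$ to $\M$ at $(\hX,\ho)$. Let $A\subset H^1(\hX\setminus\Sigma)$ be the annihilator of $T$, so that $\dim A$ is the codimension of $\M$ in $\hat K$. Our goal is to compute $A$. We will use Lemma \ref{lem:product} in the following form.

\begin{lemma}\label{lem:exact}
Let $\alpha\in\Omega_a\cap T$, and let $\beta\in A$ be a logarithmic form of character $b$. Suppose that $a+b\not\equiv1$ and $E_{1-a-b}\subset T$. Then there is a unique $\gamma\in\Omega_{a+b}$ such that
\[
\alpha\beta/\ho=d(\gamma/\ho).
\]
\end{lemma}

\begin{proof}
The form $\alpha\beta/\ho$ has character $a+b-1$. The pairing is $\tau$-invariant, so this form annihilates every $E_j$ with $j\not\equiv1-a-b$. By Lemma \ref{lem:product} it annihilates $E_{1-a-b}$ as well. Thus it equals $df$ for a holomorphic function $f$ on $\hX\setminus\Sigma$.

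Exactly one choice of the constant of integration gives $f$ the nontrivial character $a+b-1$. At a point of $\Sigma$ where $\ho$ has order $m\geq0$, the form $df$ has a pole of order at most $m+1$, so $f$ has a pole of order at most $m$. Hence $\gamma=f\ho$ is holomorphic.
\end{proof}

\subsection{Arithmeticity of $\M$}
We first show that $T$ contains all the nontrivial eigenspaces.

\begin{proposition}\label{prop:eigen}
We have $E_j\subset T$ for every $j\not\equiv0$. Consequently, every element of $A$ has character $0$.
\end{proposition}

\begin{proof}
Let $j\not\equiv0$. Since $k$ is prime, some automorphism $\sigma$ of $\C$ sends $\zeta$ to $\zeta^j$, and then $E_j=\sigma E_1\subset\sigma T$. By Theorem \ref{thm:Wright},
\begin{equation}\label{eq:dichotomy}
E_j\subset T\qquad\text{or}\qquad\Omega_j\subset A.
\end{equation}
Since $\overline T=T$, we have $E_j\subset T$ if and only if $E_{-j}\subset T$. It therefore suffices to treat $j=1,3,\dots,k-2$.

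Suppose that $b$ is the first of these integers with $E_b\not\subset T$, and put $a=2-b$. Then $b\geq3$, and $E_a=\overline{E_{b-2}}\subset T$. Also $\Omega_b\subset A$ by \eqref{eq:dichotomy}, and $E_{1-a-b}=E_{-1}\subset T$. By Lemma \ref{lem:exact}, every product $\alpha\beta$ with $\alpha\in\Omega_a$ and $\beta\in\Omega_b$ lies in the space
\[
\{\ho\,d(\gamma/\ho):\gamma\in\Omega_2\},
\]
whose dimension is at most $h_2$.

On the other hand, these products span a space of dimension at least $h_a+h_b-1$. This is the standard bound from the proof of Clifford's theorem. At a fixed point of $\hX$, the forms in $\Omega_a$ have $h_a\geq1$ distinct vanishing orders and those in $\Omega_b$ have $h_b\geq1$, so the products have at least $h_a+h_b-1$. Lemma \ref{lem:CW} now gives
\[
h_2\geq h_a+h_b-1\geq h_2+g-2,
\]
which contradicts $g\geq3$.
\end{proof}

It follows that $\sigma T\supset E_1+E_{-1}$ for every $\sigma$. Theorem \ref{thm:Wright} then shows that $T$ is defined over $\mathbb Q$, that is, $\M$ is arithmetic. We will use only the proposition itself.

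\subsection{Classification of $\M$}
It remains to deal with the trivial character. Each logarithmic form in $A$ gives rise to a linear operator, which we diagonalize.

\begin{lemma}\label{lem:diag}
Let $\beta\in A$ be a nonzero logarithmic form. Suppose that $j\not\equiv1$ and $\Omega_j\subset T$. Then $\beta$ has a pole, and $\Omega_j$ has a basis $\alpha_1,\dots,\alpha_{h_j}$ such that
\[
d\log(\alpha_i/\ho)=\lambda_i\beta
\]
for distinct constants $\lambda_i$.
\end{lemma}

\begin{proof}
Let $U=\{\alpha/\ho:\alpha\in\Omega_j\}$. This is a nonzero space of meromorphic functions of character $j-1\not\equiv0$, so it contains no nonzero constant. By Proposition \ref{prop:eigen}, $\beta$ has character $0$ and $E_{1-j}\subset T$. Lemma \ref{lem:exact} therefore defines a linear map $I:U\to U$ with $d(If)=f\beta$. It is injective, hence invertible, and its inverse is $Df=df/\beta$.

If $f$ is an eigenvector of $D$ with eigenvalue $\lambda$, then $df/f=\lambda\beta$. As $f$ is not constant, $\beta$ has a pole. Two eigenvectors with the same eigenvalue have constant ratio. Finally, a relation $Df_1=\lambda f_1+f$ would give $d(f_1/f)=\beta$, but $\beta$ is not exact. So $D$ has no Jordan block of size greater than one, and it is diagonalizable with distinct eigenvalues.
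\end{proof}

\begin{lemma}\label{lem:full}
Every holomorphic one-form on $\hX$ lies in $T$, and $A$ consists of logarithmic forms.
\end{lemma}

\begin{proof}
If the first claim fails, there is a holomorphic form $\beta\neq0$ with $\int\bar\alpha\wedge\beta=0$ for all $\alpha\in T^{1,0}$. We also have $\int\alpha\wedge\beta=0$ for these $\alpha$, so $\beta\in A$ by Theorem \ref{thm:Filip}. Since $k\geq3$, Proposition \ref{prop:eigen} allows us to apply Lemma \ref{lem:diag} with $j=2$. It says that $\beta$ has a pole, which is a contradiction. The second claim follows from the first by duality.
\end{proof}

Call $(X,\xi)\in K$ \emph{monomial} if it can be written as
\begin{equation}\label{eq:monomial}
X:\ y^2=P(x),\qquad \xi=x^r\,(dx/y)^k,
\end{equation}
with $r\in\Z$ and $P$ squarefree of degree $2g+1$ or $2g+2$. A monomial surface is hyperelliptic, and
\[
\dv\xi=r\,x^{-1}(0)+\bigl(k(g-1)-r\bigr)\,x^{-1}(\infty).
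\]
Primitivity forces $k\nmid r$. Both coefficients are thus nonzero, and $\Sigma(\xi)=x^{-1}\{0,\infty\}$.

\begin{proposition}\label{prop:monomial}
If $A\neq0$, then $(X,\xi)$ is monomial and $\dim A=1$.
\end{proposition}

\begin{proof}
Let $0\neq\beta\in A$. By Lemma \ref{lem:full} and Proposition \ref{prop:eigen}, $\beta$ is a $\tau$-invariant logarithmic form, so we may regard it as a form on $X$. Lemma \ref{lem:full} also allows us to apply Lemma \ref{lem:diag} with $j=0$. This gives a basis $\alpha_1,\dots,\alpha_g$ of the holomorphic one-forms on $X$. Consider the multiplicative group
\[
G=\{f\in\C(X)^*: df/f\in\C\beta\}.
\]
It contains the functions $\alpha_i/\alpha_1$ and $\xi/\alpha_1^k$. The order at a fixed pole of $\beta$ is a homomorphism $G\to\Z$, and comparing residues shows that its kernel is $\C^*$. So $G$ is generated by $\C^*$ and a single nonconstant function $x$, and $\beta$ is a multiple of $dx/x$.

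After reordering and rescaling the basis, we have $\alpha_i=x^{e_i}\alpha_1$ with $0=e_1<\dots<e_g$. The polar divisor of $x^{e_g}$ is at most $\dv\alpha_1$, so
\[
(g-1)\deg x\leq e_g\deg x\leq 2g-2.
\]
Since $\deg x\geq2$, equality holds throughout. Thus $\deg x=2$ and $\dv\alpha_1=(g-1)\,x^{-1}(\infty)$. In other words, $X$ is a curve $y^2=P(x)$ and $\alpha_1$ is a multiple of $dx/y$. Because $\xi/\alpha_1^k\in G$, rescaling $y$ puts $\xi$ in the form \eqref{eq:monomial}.

Any other nonzero $\beta'\in A$ yields in the same way a function $x'$ of degree two with $\Sigma(\xi)=(x')^{-1}\{0,\infty\}$. The degree two map from $X$ to the sphere is unique up to M\"obius transformations, so $x'=cx^{\pm1}$ for a constant $c$. Hence $\beta'\in\C\beta$.
\end{proof}

We finish by examining hyperelliptic components directly. The three signatures that appear are those found by Chen-Gendron \cite{CG22}.

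\begin{lemma}\label{lem:hyp}
Suppose that $K$ is hyperelliptic. Then $\mu$ and $\mathcal Q$ are as in Theorem \ref{thm:orbit}(2), and almost every surface in $\N$ lies in the locus $\mathcal L$ of double covers of $\mathcal Q$. This locus is an irreducible affine invariant subvariety of codimension one.
\end{lemma}

\begin{proof}
Consider the surfaces in $K$ whose singularities are $w$ Weierstrass points and $s$ conjugate pairs, so that $n=w+2s$. Up to scale and finitely many choices, such a surface is determined by $2g+2+s$ points on the sphere. These surfaces therefore form a family of dimension at most $2g+s$. Since $\dim K=2g+w+2s-2$, almost every surface in $K$ has $w+s\leq2$.

Write such a surface as $y^2=P(x)$, with $\Sigma(\xi)\subset x^{-1}\{0,\infty\}$. The function $\xi/(dx/y)^k$ is invariant under the hyperelliptic involution, so it is a rational function of $x$. It has no zeros or poles in $\C^*$. Hence the surface is monomial.

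The holonomy cover of \eqref{eq:monomial} is obtained by setting $x=z^k$:
\[
\hX:\ y^2=P(z^k),\qquad \ho=k\,z^{r+k-1}\,dz/y,\qquad \Sigma=z^{-1}\{0,\infty\}.
\]
This is the holonomy double cover of the quadratic differential
\[
q=k^2z^{2r+2k-2}\,(dz)^2/P(z^k)
\]
on the sphere. Each of the $2g+2-w$ branch values of $x$ in $\C^*$ contributes $k$ simple poles of $q$. If $P(0)\neq0$, then $\xi$ has two singularities of order $\ell=r$ over $0$, and $\ord_0q=2\ell+2k-2$. If $P(0)=0$, then $\xi$ has one singularity of order $2m=2r$ over $0$, and $\ord_0q=2m+k-2$. Replacing $x$ by $1/x$ gives the same rule at $\infty$. So $w=2,1,0$ give cases (a), (b), (c) respectively, and $\mathcal Q$ is determined by $\mu$.

The hyperelliptic locus $\mathcal L$ is closed, and it is irreducible because genus zero strata are. In period coordinates it is the $(-1)$-eigenspace of the involution $(z,y)\mapsto(z,-y)$. The $(+1)$-eigenspace is $H^1(\mathbb P^1,\{0,\infty\})$, which has dimension one.
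\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orbit}]
By Lemma \ref{lem:generic}, we only need to identify $\M$. If $K$ is not hyperelliptic, choose $(X,\xi)\in K$ that is not hyperelliptic. Proposition \ref{prop:monomial} gives $A=0$ at this surface. So $\M$ has codimension zero, and $\M=\hat K$.

If $K$ is hyperelliptic, Lemmas \ref{lem:generic} and \ref{lem:hyp} provide a surface in $\mathcal L$ with orbit closure $\M$. Hence $\M\subset\mathcal L$. By Proposition \ref{prop:monomial}, $\M$ has codimension at most one. As $\mathcal L$ is irreducible of codimension one, $\M=\mathcal L$.
\end{proof}

\section{Asymptotics of counting functions}\label{sec:count}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Away from $\Sigma$, the map $\pi$ is a locally isometric covering. A closed geodesic on $M$ has trivial holonomy, because its tangent vector is parallel. Thus cylinders and saddle connections on $M$ lift to cylinders and saddle connections on $\hat M$ of the same length, and they correspond bijectively to the orbits of the deck group on those of $\hat M$.

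A nontrivial deck transformation rotates directions by a $k$-th root of unity other than $1$. Since $k$ is odd, this root is not $-1$ either, so no cylinder or saddle connection is preserved. Every orbit therefore has $k$ elements, and
\[
N_*(\hat M,L)=k\,N_*(M,L),\qquad \Area(\hat M)=k\Area(M).
\]
For almost every $M\in K$, Lemma \ref{lem:generic} and Theorem \ref{thm:EMM} now give
\[
N_*(M,L)\sim_w\frac{c_*(\M)\,\pi L^2}{k^2\Area(M)}\qquad(*=cyl,\ sc).
\]
By Theorem \ref{thm:orbit}, $\M$ is $\hat K$ when $K$ is not hyperelliptic, and it is the hyperelliptic locus containing $\N$ when $K$ is hyperelliptic.
\end{proof}

\end{document}
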